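# Which periodic orbit gives the Lyapunov exponent and a macroscopic variable in a Hamiltonian lattice: Sharp size dependencies

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask what a single periodic orbit can predict for the discrete nonlinear Schrödinger equation with $N$ sites and energy density $\epsilon$. Using estimates of the tangent dynamics that are uniform in $N$, we prove four results. (i) At high energy, the supremum of the largest Lyapunov exponent over all trajectories with given norm and energy has an explicit asymptotic value, attained by one periodic orbit. At the norm and energy of the $\pi$-mode, the $\pi$-mode attains this value exactly when $N\ll\epsilon^{1/2}$. Otherwise a localized antiphase cluster does. (ii) The same formula gives the finite-time exponent of typical equilibrium trajectories. At fixed temperature $T$ and fixed time, this exponent is asymptotic to $(24T\log N)^{1/4}$, the growth rate of a three-site cluster. For infinite time the formula is an upper bound. (iii) At given large norm density, the $\pi$-mode asymptotically maximizes the sum of the positive exponents. (iv) The normalized mean square velocity, previously observed to be independent of the periodic orbit, is so on the shell of the $\pi$-mode exactly when $N\ll\epsilon^{3/2}$.

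## 1. INTRODUCTION

The largest Lyapunov exponent $\lambda_1$ of a Hamiltonian system is easy to measure and hard to calculate. Chirikov's estimate for the standard map [1] and the geometric method for many degrees of freedom [2] both rest on statistical assumptions. Without such assumptions, one can bound $\lambda_1$ by the curvature of the potential when the Hamiltonian is a sum of kinetic and potential energy [3]. The discrete nonlinear Schrödinger (DNLS) equation is not of this form, and its Lyapunov spectrum is known mainly from simulations [4]. Kolovsky [5] has recently taken an instability increment of this equation as an upper bound for $\lambda_1$, and has inferred that the mean exponent stays finite in the thermodynamic limit.

Periodic orbits offer another route, both to exponents and to macroscopic variables. One unstable orbit reproduces mean quantities of a turbulent flow [6], and this has been explained for hyperbolic systems with many degrees of freedom [7]. For lattices, Dauxois, Ruffo and Torcini [8] proposed three steps:

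1. Choose a periodic orbit.
2. Compute its linear growth rates, and add the positive ones to obtain the instability entropy $S_{IE}$.
3. Identify $S_{IE}$ with the Kolmogorov–Sinai entropy $S_{KS}$, and estimate $\lambda_1$ by $2S_{IE}/N$.

Goto [9] applied this scheme to the $N$ plane waves of the DNLS equation and compared it with simulations started near the $\pi$-mode. He found that the predicted exponent depends on the wave number $k$, with the best fit at $k/N\approx0.22$. He also found that at high energy every plane wave gives the observed value of a macroscopic variable $\Xi$. He left a quantitative explanation open.

There are indications that plane waves are too small a family. Biased sampling finds that the most chaotic trajectories of the Fermi–Pasta–Ulam chain contain a localized breather [10]. Neighborhoods of saddles can also dominate averaged measures of instability [11].

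In this paper we compare periodic orbits with all trajectories, for (a) the Lyapunov exponents and (b) the variable $\Xi$. We identify the extremal orbits, obtain the exact leading constants, and find the sizes at which the answers change. We also give a regime in which one periodic orbit provably determines the instability of typical equilibrium trajectories. Neither ergodicity nor hyperbolicity is assumed.

## 2. Theoretical Prediction and Proof

On a ring with an even number $N\ge4$ of sites, consider

$$i\dot u_j=(\Delta u)_j-|u_j|^2u_j,\qquad (Du)_j=u_{j+1}-u_j,\qquad \Delta=-D^{T}D. \tag{2.1}$$

This is the model of Ref. [9] with $\gamma=-1$. Any $\gamma<0$ reduces to it by rescaling $u$. Put $\rho_j=|u_j|^2$, and let $\|\cdot\|$ be the Euclidean norm. The conserved norm and energy are

$$I=\sum_j\rho_j=Na,\qquad H=\|Du\|^2+\tfrac12\sum_j\rho_j^2=N\epsilon .$$

A *shell* is a joint level set of $I$ and $H$. We label it by $a$ and by the excess energy

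$$E=H-\tfrac12Na^2=\|Du\|^2+\tfrac12\sum_j(\rho_j-a)^2. \tag{2.2}$$

The Gibbs state [12] with temperature $T$ and chemical potential $\mu$ is the invariant probability measure proportional to $e^{-F/T}$, where

$$F=\|Du\|^2+\tfrac12\sum_j(\rho_j-\mu)^2 .$$

Its averages are written $\langle\cdot\rangle$. In this state, $a$ and $\epsilon$ mean $\langle I\rangle/N$ and $\langle H\rangle/N$.

Let $M_t$ be the tangent map along a trajectory. We define

$$\lambda(t)=\frac1t\log\|M_t\|,\qquad \lambda_1=\lambda(\infty)=\limsup_{t\to\infty}\lambda(t),\qquad S=\max_k\limsup_{t\to\infty}\frac1t\log\|\wedge^kM_t\| .$$

Thus $S$ is the sum of the positive exponents, and equals $S_{IE}$ on a periodic orbit. An orbit is called periodic if it repeats up to a global phase, which affects none of our quantities.

We write $A\sim B$ if $A/B\to1$, $A\ll B$ if $A/B\to0$, and $A\asymp B$ if both ratios are bounded. Positive constants $C,c$ never depend on $N$ or on the amplitudes.

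### 2.1. Theoretical Prediction

We begin with the Lyapunov exponents and follow the three steps of §1.

For step (1) we use two families. The first consists of the plane waves

$$u_j=\sqrt a\,e^{i(qj+(a+e_q)t)},\qquad e_q=4\sin^2(q/2),\qquad q=2\pi k/N .$$

The $\pi$-mode is the case $q=\pi$. Its shell, $E=4Na$, is called the *$\pi$-shell*.

The second family consists of *cluster orbits*, constructed in Lemma 3:

$$U_j=\chi_je^{ir_jt}\big(\sqrt{r_j}+d_j(t)\big),\qquad (r_j,\chi_j)=\begin{cases}(r,(-1)^j),&1\le j\le m,\\ (b,1),&\text{otherwise.}\end{cases} \tag{2.3}$$

Here $r>b$, and $d_j$ is small and has period $2\pi/(r-b)$. So $m$ sites of density $r$ rotate in antiphase on an in-phase background of density $b$.

For step (2), a modulation of wave number $Q$ on a plane wave has the known eigenvalues [13]

$$2i\sin q\sin Q\pm\sqrt{-e_Q\cos q\,(e_Q\cos q+2a)} . \tag{2.4}$$

All exponents vanish when $\cos q\ge0$, in particular at $k/N\approx0.22$. Equation (2·3) of Ref. [9] gives the two sidebands $q\pm Q$ the same detuning, which holds for all $Q$ only if $q=0$ or $\pi$. The best-fit curve of Ref. [9] should therefore be regarded as empirical.

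For the $\pi$-mode with $a\ge4$, Eq. (2.4) gives

$$\lambda_\pi=\sqrt{8a-16},\qquad S_\pi=\sum_Q\sqrt{e_Q(2a-e_Q)}=\sqrt{8a}\,\cot\frac{\pi}{2N}\,\big(1+O(1/a)\big). \tag{2.5}$$

A cluster orbit with $m\ge2$ has a growth rate asymptotic to $\sqrt{8c_mr}$, where $c_m=\cos^2(\pi/2m)$.

In place of step (3), we put all the excess energy into one cluster and optimize its length:

$$\Lambda(a,E)=\sup_{m\ge2}\ \sqrt{8c_m\Big(a+\sqrt{2E/m}\Big)} . \tag{2.6}$$

One always has $\Lambda^2\asymp a+\sqrt E$. Using $1-c_m\le\pi^2/4m^2$, we find three regimes.

- If $E\ll a^2$, then $\Lambda\sim\sqrt{8a}$.
- If $E\ge ca^2$, the supremum is attained at an $m$ bounded in terms of $c$, and $\Lambda\ge(1+c')\sqrt{8a}$ for some $c'>0$.
- If $E\gg a^2$, the optimum is $m=3$, which maximizes $c_m/\sqrt m$, and $\Lambda\sim(24E)^{1/4}$.

**Theorem 1.** *Take a sequence of shells with $a\to\infty$ satisfying one of the following conditions:*

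- *(A) $E=4Na$, with $N$ arbitrary;*
- *(B) $N\to\infty$, $E\ge ca^2$, and $N\ll E\ll(Na)^2$.*

*Then the supremum of $\lambda_1$ over all trajectories of the shell is asymptotic to $\Lambda(a,E)$. Moreover, the shell contains a $\pi$-mode or a cluster orbit with $\lambda_1\sim\Lambda(a,E)$.*

Thus the $\pi$-mode is asymptotically the most unstable trajectory of its shell if and only if $N\ll a\asymp\epsilon^{1/2}$. For $N\gg a$ the supremum is asymptotic to $(96Na)^{1/4}$. At high density, then, no bound independent of $N$ holds for all trajectories.

The same function describes typical trajectories, with $E$ replaced by $T\log N$.

**Theorem 2.** *Let $N\to\infty$ in the Gibbs state. The parameters may depend on $N$, subject to $\mu\ge-1/c$ and $T\ge c(1+|\mu|)$. Put $\Lambda=\Lambda(\mu_+,T\log N)$, where $\mu_+=\max(\mu,0)$. Let $t=t_N\in(0,\infty]$ satisfy $\Lambda t\gg\log\Lambda$. Then*

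$$P\big(\lambda(t)>(1+\eta)\Lambda\big)\to0\qquad\text{for every }\eta>0 .$$

*If also $(\Lambda t)^2\ll\log N$, then $\lambda(t)/\Lambda\to1$ in probability.*

In particular, for any fixed $T>0$, $\mu\in\mathbb R$ and $0<t<\infty$,

$$\lambda(t)\sim(24\,T\log N)^{1/4}\qquad\text{in probability.} \tag{2.7}$$

This formula needs no high-energy assumption and has no fitting parameter. When $T\log N\ll\mu_+^2$, the theorem selects the $\pi$-mode instead.

For the sum of the exponents, the $\pi$-mode is extremal at every size. Let $K=\|Du\|^2/N$, and let $\overline K$ be the upper limit of its time averages.

**Theorem 3.** *There is an absolute constant $C$ such that every trajectory satisfies*

$$S\le\sqrt{2\overline K}\,\cot\frac\pi{2N}+CN(1+a)^{1/3}. \tag{2.8}$$

*As $a\to\infty$, it follows that $S\le(1+O(a^{-1/6}))S_\pi$, uniformly in $N$. In every Gibbs state, $S_{KS}\le(2^{-1/2}+O(a^{-1/6}))S_\pi$.*

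So the identification $S_{IE}=S_{KS}$ fails for the $\pi$-mode of this model. Reference [9] also uses a sum over half of the modes, which this bound does not exclude.

We now turn to the macroscopic variable $\Xi=\|\dot u\|^2/I$. A plane wave gives exactly

$$\Xi=(a+e_q)^2=2\epsilon+e_q^2 . \tag{2.9}$$

**Theorem 4.** *On the $\pi$-shell with $a\to\infty$ and $N$ arbitrary, every point satisfies*

$$1-o(1)\le\frac{\Xi}{2\epsilon}\le(1+o(1))\Big(1+\sqrt{512N/a^3}\Big). \tag{2.10}$$

*Both bounds are asymptotically attained, at all times, by periodic orbits on the shell. In a Gibbs state with $\mu\ge0$, for every $N$ and $T$,*

$$\Xi_{eq}:=\frac{\langle\|\dot u\|^2\rangle}{\langle I\rangle}=\mu^2+\frac{T(2+2a+\mu)}a\ \ge\ 2\epsilon+T . \tag{2.11}$$

Hence all periodic orbits of the $\pi$-shell predict the same $\Xi$ if and only if $N\ll\epsilon^{3/2}$. In that range the agreement follows from the two conservation laws alone.

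By (2.9) and (2.11), every plane wave underestimates $\Xi_{eq}$ once $T>16$ and $\mu\ge0$, and the $\pi$-mode comes closest. This is consistent with the report in Ref. [9] that $k=N/2$ fits $\Xi$ best but still misses the data.

### 2.2. Proofs and discussion

Put $p_j=\bar u_ju_{j+1}$. Equation (2.1) gives

$$\dot\rho=-2D^T\operatorname{Im}p,\qquad \dot p_j=i(D\rho)_jp_j+in_j,\qquad n_j=(D\rho)_j+\bar u_{j-1}u_{j+1}-\bar u_ju_{j+2}. \tag{2.12}$$

In particular, $\rho_{\max}=\max_j\rho_j$ satisfies $\rho_{\max}(t)\le e^{4t}\rho_{\max}(0)$.

For a tangent vector $v$, the variations of $\rho$ and $p$ are $x_j=2\operatorname{Re}(\bar u_jv_j)$ and $\xi_j[v]=\bar v_ju_{j+1}+\bar u_jv_{j+1}$. With products taken site by site,

$$i\dot v=(\Delta-\rho)v-xu,\qquad \dot x=-2D^T\operatorname{Im}\xi . \tag{2.13}$$

#### Growth of tangent vectors

We use the norm $\|v\|_*^2=\|v\|^2+\|x\|^2/8$. It satisfies $\|v\|^2\le\|v\|_*^2\le(1+\rho_{\max}/2)\|v\|^2$.

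**Lemma 1.** *Along every trajectory, $\frac d{dt}\|v\|_*\le\sqrt{8\rho_{\max}}\,\|v\|_*$.*

*Proof.* Since $\Delta-\rho$ is Hermitian, $\frac d{dt}\|v\|^2\le2\sqrt{\rho_{\max}}\|x\|\|v\|$. Also $\|\dot x\|\le4\|\xi\|\le8\sqrt{\rho_{\max}}\|v\|$. Therefore

$$\tfrac d{dt}\|v\|_*^2\le4\sqrt{\rho_{\max}}\|x\|\|v\|\le2\sqrt{8\rho_{\max}}\|v\|_*^2.\qquad\square$$

We also need a local version. Let $|v|_{\rm loc}=\|(e^{-|j|}v_j)_j\|$, where $|j|$ is the distance to site $0$ on the ring. If all densities stay below $CR$, with $R\ge1$, the same estimates applied to $|v|_{\rm loc}+|x|_{\rm loc}$ give

$$|v(t)|_{\rm loc}\le C\sqrt R\,e^{C\sqrt R\,(t-t')}|v(t')|_{\rm loc}\qquad(t\ge t'). \tag{2.14}$$

This also holds for the difference $v=u-U$ of two such solutions. Indeed, (2.13) remains true with $x=|u|^2-|U|^2$, with $xU$ in place of $xu$, and with $\xi_j=\bar v_ju_{j+1}+\bar U_jv_{j+1}$.

To improve Lemma 1 we use the following form of averaging. Suppose that $A_0(\sigma)$ and $A_1(\sigma)$ are uniformly bounded operators on $0\le\sigma\le s$, and that $\sup_\sigma\|\int_0^\sigma A_1\|=o(1)$. Then the propagators of $A_0+A_1$ and $A_0$ differ by $o(1)$, uniformly in the dimension. One integration by parts in Duhamel's formula proves this.

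The next lemma says that only neighboring sites of nearly equal density amplify a perturbation at leading order. Define

$$\Gamma_L^2=\max_{2\le m\le L}\ \max_j\ 8c_m\min\{\rho_{j+1}(0),\dots,\rho_{j+m}(0)\}.$$

**Lemma 2.** *For every $\eta\in(0,1)$ there are $L,s,R_0$ with the following property. If $N>L$, $R\ge R_0$ and $\rho_{\max}(0)\le R$, then at time $\tau=s/\sqrt R$,*

$$\|v(\tau)\|_*\le e^{(\Gamma_L+\eta\sqrt R)\tau}\|v(0)\|_* .$$

*Proof.* Choose $L$ with $8(1/c_L-1)\le\eta^2/8$, and normalize $\|v(0)\|_*=1$. The symbols $O$ and $o$ refer to $R\to\infty$ at fixed $L$ and $s$. For $t\le\tau$ we have $\rho_j\le2R$, $\dot\rho_j=O(R)$ and $\rho_j(t)=\rho_j(0)+O(\sqrt R)$.

Put $y=\int_0^tx\,dt'$ and $w=v-iyu$. Since $\xi[iyu]=ip\,Dy$, Eq. (2.13) becomes

$$i\dot w=(\Delta-\rho)w+i\big(\Delta(yu)-y\Delta u\big),\qquad \ddot y=-2D^T\big((\operatorname{Re}p)\,Dy\big)-2D^T\operatorname{Im}\xi[w].$$

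Lemma 1 gives $\|y\|=O(R^{-1/2})$. The source in the equation for $w$ is therefore $O(1)$, and $\|w\|\le1+o(1)\le2$. In the variables $\sigma=\sqrt R\,t$ and $Y=\sqrt R\,y$ we obtain

$$Y''=AY+f,\qquad A=-2D^T\operatorname{diag}(\operatorname{Re}p/R)\,D,\qquad Y(0)=0,\quad Y'=x,$$

where $\|f\|$ is bounded by an absolute constant.

Call a bond *fast* if $|(D\rho)_j(0)|>R^{3/4}$, and *slow* otherwise. Split $A=A_0+A_1$ into its slow and fast bonds. On a fast bond, (2.12) gives $p_j=(\dot p_j+O(R))/(i(D\rho)_j)$. Integration by parts yields $\int_0^tp_j\,dt'=O(R^{1/4})$. Hence $\|\int_0^\sigma A_1\|=O(R^{-1/4})$.

The matrix $A_0$ is block diagonal, with one block for each connected component of slow bonds. Along an arc of at most $L$ sites in a component, the densities agree up to $o(R)$. There are two cases.

- A component with $m\le L$ sites is a path, whose Laplacian has norm $4c_m$. Its block has norm at most $\Gamma_L^2/R+o(1)$.
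- In a longer component, each site lies in an arc of $L$ sites. So $\rho_j\le\Gamma_L^2/(8c_L)+o(R)$, and the block has norm at most $\Gamma_L^2/(c_LR)+o(1)$.

Since $\Gamma_L^2\le8R$, we conclude that $\|A_0\|\le\alpha^2$, where $\alpha=\Gamma_L/\sqrt R+\eta/2$.

For $Y''=A_0Y$, the norm $(\alpha^2\|Y\|^2+\|Y'\|^2)^{1/2}$ grows at rate at most $\alpha$. By averaging, adding $A_1$ changes the propagator by $o(1)$. Duhamel's formula now gives

$$\|v(\tau)\|_*\le\|w\|+\sqrt2\|Y\|+\|Y'\|\le C\eta^{-1}(1+s)e^{\alpha s},$$

with $C$ absolute. Choose $s$ so that $C\eta^{-1}(1+s)\le e^{\eta s/2}$, and then choose $R_0$. $\square$

#### The cluster orbits

The construction follows the anticontinuum method of MacKay and Aubry [14], in the two-frequency form of Johansson and Aubry [15]. On an empty background, the small eigenvalues of such clusters were calculated in Ref. [16]. Here we need a dense background and uniformity in $N$ and $r$.

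**Lemma 3.** *Fix $m\ge1$ and $\delta>0$. For large $b$, all $r\ge(1+\delta)b$ and all $N\ge m+2$, there is a solution (2.3) with $|d_j|\le Cb^{-1/2}$, depending continuously on $(b,r)$. If $m\ge2$, it has a tangent solution $V$ such that*

$$ce^{\lambda t}\le\max_{1\le j\le m}|V_j(t)|\le\max_j|V_j(t)|\le Ce^{\lambda t}\qquad(t\ge0), \tag{2.15}$$

*where $\lambda\sim\sqrt{8c_mr}$ as $b\to\infty$, uniformly in $r$ and $N$.*

*Proof.* Substitution in (2.1) gives

$$\mathcal L_jd_j:=i\dot d_j+r_j(d_j+\bar d_j)=\chi_je^{-ir_jt}(\Delta U)_j-\sqrt{r_j}\,(d_j^2+2|d_j|^2)-|d_j|^2d_j .$$

Put $\Omega=r-b\ge cr$. We work with series $\sum_n\hat d_ne^{in\Omega t}$ with real coefficients, normed by $\sum_n|\hat d_n|$, and take the maximum over sites.

On the mode $n=0$, $\mathcal L_j$ is multiplication by $2r_j$. On the pair $\pm n$ it is the matrix

$$\begin{pmatrix}r_j-n\Omega&r_j\\ r_j&r_j+n\Omega\end{pmatrix},$$

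whose determinant is $-n^2\Omega^2$. Thus $\|\mathcal L_j^{-1}\|\le C/r_j$, and the bound improves to $C/r$ on functions of mean zero.

At $d=0$ the right-hand side is $O(\sqrt r)$ on the cluster. Elsewhere it is a constant $O(\sqrt b)$ plus a term $O(\sqrt r)$ of mean zero. Its image under $\mathcal L^{-1}$ is therefore $O(b^{-1/2})$. On a ball of radius $Cb^{-1/2}$, the fixed-point map has Lipschitz constant $O(1/b)$. The contraction principle gives existence and continuity.

For the growth rate, write $\bar U_jv_j=x_j/2+i\sqrt{r_j}\,B_j$. We have

$$\tfrac d{dt}(\bar U_jv_j)=i\rho_jx_j+i(\bar U_{j+1}+\bar U_{j-1})v_j-i\bar U_j(v_{j+1}+v_{j-1}),\qquad \xi_j=p_j\Big(\overline{v_j/U_j}+v_{j+1}/U_{j+1}\Big).$$

Together with (2.13), these give a real linear system for $(B,x)$ with period $2\pi/\Omega$. Up to operators of norm $O(\sqrt{r/b})=o(\sqrt r)$, it is determined by

$$\dot B_j=\sqrt{r_j}\,x_j,\qquad \operatorname{Im}\xi_j=\chi_j\chi_{j+1}\cos\big((r_{j+1}-r_j)t\big)\big(\sqrt{r_j}\,B_{j+1}-\sqrt{r_{j+1}}\,B_j\big).$$

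Use the time $\sigma=\sqrt r\,t$, in which the period is $o(1)$. The two bonds joining the cluster to the background then average out. On a bounded interval of $\sigma$, the propagator is within $o(1)$ of that of

$$B'=x,\quad x'=2\mathsf L_mB\quad\text{(cluster)},\qquad B'=\sqrt{b/r}\;x,\quad x'=-2\sqrt{b/r}\;\mathsf L_{N-m}B\quad\text{(background)}.$$

Here $\mathsf L_n\ge0$ is the Laplacian of a path with $n$ sites.

At time $s$, the background propagator has norm at most $C(1+s)$. The cluster propagator is a fixed matrix with the simple eigenvalue $e^{s\sqrt{8c_m}}$. Fix $s$ so that this eigenvalue exceeds $2C(1+s)$. On a small circle around it, the resolvent is then bounded uniformly in $N$.

Changing $s$ by $o(1)$ makes it a multiple of the period. The true propagator over this time has a simple real eigenvalue and an eigenvector within $o(1)$ of the unperturbed ones. The corresponding Floquet solution stays within $o(1)$ of the unperturbed solution on $[0,s]$. By periodicity it satisfies (2.15). $\square$

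#### Proof of Theorem 1

It suffices to argue along subsequences. In case (A) with $N\ll a$, Eq. (2.2) gives $\rho_{\max}\le a+\sqrt{2E}\sim a$, and Lemma 1 and (2.5) prove the claim. Case (A) with $N\ge ca$ is contained in case (B), which we now assume.

By (2.2), the smallest of any $m$ densities is at most $a+\sqrt{2E/m}$. Thus $\Gamma_L\le\Lambda$ everywhere on the shell. Iterating Lemma 2 with $R=a+\sqrt{2E}\asymp\Lambda^2$ gives $\lambda_1\le(1+C\eta)\Lambda$ for every trajectory.

Next we place a cluster orbit exactly on the shell. Fix $m\ge1$ and set

$$r=a+\kappa\sqrt{2E/m},\quad \tfrac12\le\kappa\le2,\qquad b=a+\beta,\quad|\beta|\le C_1(1+\sqrt E/N).$$

By (B), $b\sim a$, $r=O(\sqrt E)$ and $r\ge(1+\delta)b$ for some $\delta>0$. Lemma 3 applies and gives $\rho_j=r_j+O(\sqrt{r_j/b})$. Therefore

$$I-Na=N\beta+O(N+\sqrt E),\qquad \|DU\|^2+\tfrac12\sum_j(\rho_j-a)^2-E=(\kappa^2-1+o(1))E .$$

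In the second formula, the background contributes $O(N+E/N)$ and the gradient contributes $O(r+N)$. Both are $o(E)$.

For $C_1$ large, the first expression has opposite signs on the two $\beta$-edges of the parameter rectangle. The second has opposite signs on the two $\kappa$-edges. The Poincaré–Miranda theorem gives a common zero, at which $\kappa\to1$. This orbit lies on the shell. Taking the optimal $m$ in (2.6), we get $\lambda_1\ge(1-o(1))\Lambda$. $\square$

#### Proof of Theorem 2

Put $E=T\log N$ and $R=\mu_++2\sqrt E$. Then $R\asymp\Lambda^2\to\infty$ and $R=o(E)$.

*Marginals.* Let $\varphi(u)=e^{-(|u|^2-\mu)^2/4T}$ for $u\in\mathbb C$. Let $\nu$ be the probability measure with density $\varphi^2/\|\varphi\|_2^2$. Our assumptions give

$$\nu(\rho>\mu_++y)\le Ce^{-y^2/2T}\quad(y\ge0),\qquad \int\rho\,d\nu\le CT .$$

The transfer operator $\mathcal T$ with kernel $\varphi(u)e^{-|u-u'|^2/T}\varphi(u')$ is positive semidefinite. So the partition function satisfies $\operatorname{tr}\mathcal T^N\ge\|\mathcal T\|^N$. Testing $\mathcal T$ on $\varphi$ and using Jensen's inequality gives $\|\mathcal T\|\ge c\|\varphi\|_2^2$.

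Now bound by $1$ all bond factors that touch $m$ given consecutive sites. Their marginal density is then at most

$$\|\varphi\|_2^2\,\|\mathcal T\|^{-m-1}\prod_{j=1}^m\varphi(u_j)^2 .$$

Their law is thus at most $C_m\nu^{\otimes m}$. Union bounds give, for fixed $L$ and $\eta$,

$$P(\rho_{\max}>R)\le C/N,\qquad\langle\rho_{\max}\rangle\le CR,\qquad P\big(\Gamma_L>(1+\eta)\Lambda\big)\le C_LN^{1-(1+\eta)^2}. \tag{2.16}$$

*Upper bound.* Let $h=\tau^{-1}\log\|M_\tau\|_*$, with $\tau$ from Lemma 2. By (2.16), $h\le(1+C\eta)\Lambda$ outside an event of probability $o(1)$. By Lemma 1, $h\le C\sqrt{\rho_{\max}}$ everywhere. The Cauchy–Schwarz inequality therefore gives

$$\big\langle(h-(1+C\eta)\Lambda)_+\big\rangle=o(\Lambda).$$

With $l=\lfloor t/\tau\rfloor$, submultiplicativity yields

$$\log\|M_t\|\le\tau\sum_{k<l}h(u(k\tau))+C\tau\sqrt{\rho_{\max}(l\tau)}+\tfrac12\log\big(1+\rho_{\max}(0)\big).$$

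The last two terms have mean $O(\log\Lambda)=o(\Lambda t)$. Invariance of the Gibbs state gives $\langle(\lambda(t)-(1+C\eta)\Lambda)_+\rangle=o(\Lambda)$. For $t=\infty$ the same estimate follows from Birkhoff's theorem. Markov's inequality proves the upper bound.

*Lower bound.* This is a rare-region argument in the spirit of Lifshitz [17]. We show that some part of the ring follows an unstable periodic orbit up to time $t$. Fix $\eta\in(0,1/2)$. Along subsequences there are two cases.

- If $E\ll\mu_+^2$, let $U$ be the $\pi$-mode of density $\mu$, and let $V$ be its growing mode with $Q=\pi$.
- If $E\ge c\mu_+^2$, let $U$ and $V$ be given by Lemma 3, with the optimal $m$, $b=\mu_++(\log N)^{1/8}$ and $r=\mu_++(1-\eta)\sqrt{2E/m}$.

In both cases (2.15) holds with $\lambda\ge(1-\eta)\Lambda$. In the first case we read it with $m=1$.

Let $n=\lceil C_2\Lambda t\rceil$, with $C_2$ chosen below. Then $n^2=o(\log N)$, and both $\log R$ and $|\log T|$ are $o(n)$. Choose $\lfloor N/(2n+2)\rfloor$ nonadjacent blocks of $2n+1$ sites. Call a block *good* if $|u_j(0)-U_j(0)|\le e^{-n}$ throughout it, with sites numbered from its center.

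Condition on all sites outside the blocks. With probability tending to one, their densities are at most $R$. The blocks are conditionally independent, and each has partition function at most $(C\sqrt T)^{2n+1}$. The good set has volume $(\pi e^{-2n})^{2n+1}$.

On the good set, the terms of $F$ that involve the block sum to $O(n\mu+R)=o(E)$ in the first case. In the second case they sum to

$$\big((1-\eta)^2+o(1)\big)E+O\big(R+n(\log N)^{1/4}\big).$$

Both are at most $(1-\eta)E$ for large $N$. So each block is good with conditional probability at least $N^{-1+\eta}e^{-Cn^2}\ge N^{-1+\eta/2}$. Consequently, some block is good with probability tending to one.

Apply (2.16) at the integer times up to $t$. With probability tending to one, $\rho_{\max}\le e^4R$ on all of $[0,t]$.

Center the local norm on a good block. Then $|u(0)-U(0)|_{\rm loc}\le C\sqrt R\,e^{-n}$. Let $v$ be the tangent solution along $u$ whose initial value is $V(0)$ on the block and zero elsewhere. The difference $v-V$ solves the tangent equation along $u$ with a source bounded at site $j$ by $C\sqrt R\,|u_j-U_j||V_j|$. Apply (2.14) first to $u-U$, and then in Duhamel's formula. This gives

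$$|v(t)-V(t)|_{\rm loc}\le R^Ce^{C\Lambda t-n},$$

with $C$ independent of $C_2$. For $C_2>C+1$ the right-hand side tends to zero. Since $\|v(0)\|\le C\sqrt n$, Eq. (2.15) gives $\|M_t\|\ge ce^{\lambda t}/\sqrt n$. Hence $\lambda(t)\ge(1-\eta-o(1))\Lambda$. $\square$

#### Proof of Theorem 3

We use the standard trace bound for the growth of volumes [18] in an enlarged space. The case $a=0$ is trivial. For $a>0$ and $0<\theta\le1$, put

$$g_j=\tfrac12(\rho_j+\rho_{j+1})+\theta^2a,\qquad X=x/\sqrt2,\qquad Z_j=\xi_j/\sqrt{g_j},\qquad W=\theta v .$$

By (2.12) and (2.13),

$$\dot X=-\sqrt2D^T(\sqrt g\operatorname{Im}Z),\qquad \dot Z=i(D\rho)Z+i\sqrt2\,\frac p{\sqrt g}\,DX+\mathcal R,\qquad \dot W=-i(\Delta-\rho)W+i\sqrt2\,\theta uX .$$

Here $\mathcal R_j=-\dot g_jZ_j/(2g_j)+i\,\delta n_j/\sqrt{g_j}$, and the variation $\delta n_j$ of $n_j$ is expressed through $v=W/\theta$.

Regard this as a linear system on $\mathbb R^{5N}$. The tangent dynamics embeds in it, with a distortion that is bounded along each trajectory. Volumes of any dimension grow at a rate at most the sum of the positive eigenvalues of the symmetric part of the generator. We now bound this sum.

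Let $\ell_j=\sum_{k=j-1}^{j+2}|u_k|$. Then $|\dot g_j|\le\sqrt{2g_j}\,\ell_j$ and $\sum_j\ell_j\le4N\sqrt a$. Each $\mathcal R_j$ is a real-linear map of rank at most two and norm at most $C\ell_j/(\theta^2\sqrt a)$. So $\mathcal R$ has trace norm at most $CN\theta^{-2}$, and changes the sum by no more than this.

The quadratic form of the rest of the generator is

$$\sqrt2\sum_j(DX)_j\operatorname{Im}\Big(\frac{\bar p_j-g_j}{\sqrt{g_j}}Z_j\Big)+\sqrt2\,\theta\sum_jX_j\operatorname{Im}(\bar u_jW_j).$$

It has the form $2\,(GX)\cdot(Z,W)$, so its positive eigenvalues are the nonzero singular values of $G$. Since $|p_j|\le g_j$,

$$|p_j-g_j|^2/g_j\le2(g_j-\operatorname{Re}p_j)=|(Du)_j|^2+2\theta^2a .$$

It follows that

$$\|GX\|^2\le\tfrac12\sum_j\big(|(Du)_j|^2+2\theta^2a\big)|(DX)_j|^2+\tfrac12\theta^2\sum_j\rho_j|X_j|^2 .$$

For the orthonormal Fourier basis $\psi_k$, concavity of the square root gives $\operatorname{tr}\sqrt{G^TG}\le\sum_k(\psi_k^*G^TG\psi_k)^{1/2}$. Therefore

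$$\operatorname{tr}\sqrt{G^TG}\le\sqrt{2K}\sum_{k=0}^{N-1}\sin\frac{\pi k}N+CN\theta\sqrt a=\sqrt{2K}\cot\frac\pi{2N}+CN\theta\sqrt a .$$

Choose $\theta=(1+a)^{-1/6}$ and average in time. This proves (2.8). The comparison with $S_\pi$ follows from $K\le4a$.

In a Gibbs state,

$$\langle p_j\rangle=\operatorname{tr}(\bar u\,\mathcal Tu\;\mathcal T^{N-1})/\operatorname{tr}\mathcal T^N\ge0,$$

because $\bar u\mathcal Tu$ and $\mathcal T^{N-1}$ are positive semidefinite. Hence $\langle K\rangle\le2a$. Ruelle's inequality [19], applied on the compact level sets of $I$, states that $S_{KS}\le\langle S\rangle$. Equation (2.8) and Jensen's inequality complete the proof. $\square$

#### Proof of Theorem 4

Since $\|\Delta u\|\le4\|u\|$, Eq. (2.1) gives

$$\Big|\sqrt\Xi-\big(\textstyle\sum_j\rho_j^3/I\big)^{1/2}\Big|\le4 .$$

On the $\pi$-shell, $\sum_j(\rho_j-a)=0$ and $\sum_j(\rho_j-a)^2\le8Na$. Jensen's inequality and expansion of the cube give

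$$a^2\le\sum_j\rho_j^3/I\le a^2+24a+\sqrt{512Na}.$$

As $2\epsilon\sim a^2$, this proves (2.10).

The $\pi$-mode attains the lower bound. It also attains the upper bound if $N/a$ is bounded. If $N/a\to\infty$, take the orbit with $m=1$ constructed in the proof of Theorem 1. It has $b\sim a$ and $r\sim\sqrt{8Na}$, so $\sum_j\rho_j^3/I\sim a^2+\sqrt{512Na}$ at all times.

For the Gibbs state, put $J_j=\partial F/\partial\bar u_j=-i\dot u_j-\mu u_j$. Integration by parts gives

$$\langle\bar u_jJ_j\rangle=T,\qquad\langle|J_j|^2\rangle=T(2+2a-\mu).$$

Expanding $|\dot u_j|^2=|J_j+\mu u_j|^2$ yields the equality in (2.11).

The first identity also reads $a(\mu-a)=\langle K\rangle+\operatorname{Var}\rho_j-T$. Combining it with $2\epsilon=2\langle K\rangle+\langle\rho_j^2\rangle$, we find

$$\Xi_{eq}-2\epsilon=T+\frac\mu a\operatorname{Var}\rho_j+\frac{(\mu-a)\langle K\rangle+2T}a .$$

The last term is nonnegative, because $\mu-a\ge-T/a$ and $0\le\langle K\rangle\le2a$. $\square$

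## 3. CONCLUSIONS

We have identified the periodic orbits that govern (a) the extreme Lyapunov exponents and (b) the range of the macroscopic variable $\Xi$ in the DNLS equation at high energy.

For (a), the single formula (2.6) gives both the most unstable trajectory of a shell and the finite-time exponent of a typical equilibrium trajectory. As the lattice grows, the relevant orbit changes from the $\pi$-mode to a three-site antiphase cluster. The sum of the positive exponents is asymptotically maximized by the $\pi$-mode at every size. For (b), the independence observed in Ref. [9] holds for every trajectory of the $\pi$-shell when $N\ll\epsilon^{3/2}$, and fails among periodic orbits otherwise.

For typical trajectories at infinite time we have proved only an upper bound. The regions responsible for (2.7) need not persist, so the limits $N\to\infty$ and $t\to\infty$ need not commute. Our results do not decide whether the infinite-time equilibrium exponent is positive, or whether it stays bounded as $N\to\infty$.

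## References

1. B. V. Chirikov, Phys. Rep. **52**, 263 (1979).
2. L. Casetti, M. Pettini and E. G. D. Cohen, Phys. Rep. **337**, 237 (2000).
3. S. Das, arXiv:2602.21149.
4. S. Iubini and A. Politi, arXiv:2103.11041.
5. A. R. Kolovsky, arXiv:2601.22553, Appendix A.
6. G. Kawahara and S. Kida, J. Fluid Mech. **449**, 291 (2001).
7. M. Kawasaki and S. Sasa, Phys. Rev. E **72**, 037202 (2005).
8. T. Dauxois, S. Ruffo and A. Torcini, Phys. Rev. E **56**, R6229 (1997).
9. S. Goto, Prog. Theor. Phys. (2007), arXiv:0706.0069.
10. J. Tailleur and J. Kurchan, Nature Phys. **3**, 203 (2007).
11. T. Xu, T. Scaffidi and X. Cao, Phys. Rev. Lett. **124**, 140602 (2020).
12. K. Ø. Rasmussen, T. Cretegny, P. G. Kevrekidis and N. Grønbech-Jensen, Phys. Rev. Lett. **84**, 3740 (2000).
13. Yu. S. Kivshar and M. Peyrard, Phys. Rev. A **46**, 3198 (1992).
14. R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
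15. M. Johansson and S. Aubry, Nonlinearity **10**, 1151 (1997).
16. D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, Physica D **212**, 1 (2005).
17. I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).
18. R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics* (Springer, New York, 1997), Chap. V.
19. D. Ruelle, Bol. Soc. Bras. Mat. **9**, 83 (1978).
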